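\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm,mathtools}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{lemdef}[subsubsection]{Lemma-Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newenvironment{rema}{\begin{remark}}{\hfill$\diamondsuit$\end{remark}}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Rh}{R_\hbar}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}

\title[Wild de Rham spaces via weights]
{Wild genus-zero de Rham spaces: flatness by counting weights}
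\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaffe--Rembado--Yamakawa proved that the moment map defining a wild
genus-zero de Rham space is faithfully flat if a `wild' Euler characteristic is
negative, and deduced a flat deformation quantization. We give a short
self-contained proof of their theorem, with no distinction of cases.

It rests on two observations: (i) all infinitesimal stabilizers are toral, so
that flatness follows from counting their weights on tangent spaces; and
(ii) the moment map has an affine-linear section, given by one formula whether
or not the relevant poles coalesce.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main results, layout}

\subsection{Main aim}

This note concerns the moduli spaces $\mc M^*_{\mathrm{dR}}$ of untwisted
meromorphic connections on the trivial principal bundle over the Riemann
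sphere. Its purpose is to give a simpler proof of the main theorem
of~\cite{CRY}, which quantizes them.

\subsection{Some background}
\label{sec:background}

Let $G \neq 1$ be a connected complex semisimple group, with maximal torus $T$,
and let $\mf t \subseteq \mf g$ be their Lie algebras.

\subsubsection{}

For $s \geq 1$, the group $G_s \coloneqq G(\CC\ps{\varpi}/\varpi^s)$ has Lie
algebra $\mf g_s \coloneqq \mf g\ps{\varpi}/\varpi^s \mf g\ps{\varpi}$. The
Killing form and the residue identify $\mf g_s^\vee$ with the space of
principal parts
$\varpi^{-s}\mf g\ps{\varpi}\,d\varpi / \mf g\ps{\varpi}\,d\varpi$, and the
coadjoint action with conjugation. We consider the orbit
$\mc O' \subseteq \mf g_s^\vee$ of a \emph{normal form}
\begin{equation}
\label{eq:normal_form}
\mc A' = A'\,d\varpi, \qquad
A' = \sum_{i=0}^{s-1} A'_i\,\varpi^{-i-1}, \qquad A'_i \in \mf t.
\end{equation}
These are all the untwisted semisimple orbits of~\cite{CRY}, as commuting
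semisimple elements can be simultaneously conjugated into $\mf t$. Denote by
$\nu \geq 0$ the number of indices $i \in \{1,\dots,s\}$ for which the common
centralizer of $A'_{s-1},\dots,A'_{s-i}$ in $G$ equals $T$.

\subsubsection{}

Now let $\bm a \subseteq \CC P^1$ be a finite set, with such data
$(s_a,\mc A'_a,\mc O'_a,\nu_a)$ at each $a \in \bm a$. The diagonal $G$-action
on the product of the orbits has moment map
\begin{equation}
\label{eq:moment_map}
\mu \colon X \coloneqq \prod_{\bm a} \mc O'_a \longrightarrow
\mf g^\vee \simeq \mf g, \qquad
(\mc A_a)_{\bm a} \longmapsto \sum_{\bm a} \Res(\mc A_a).
\end{equation}
The symplectic variety $X$ is nonsingular, connected, and affine
(cf.~Lem.~\ref{lem:affine}). Put $R \coloneqq \CC[X]$, and let
$I_0 \subseteq R$ be the ideal generated by the functions
$\mu_\xi \coloneqq \langle \mu,\xi \rangle$, for $\xi \in \mf g$. As
in~\cite[\S~6.2]{CRY}, the \emph{de Rham space} is the Hamiltonian reduction
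\[
\mc M^*_{\mathrm{dR}} \coloneqq \Spec \bigl( R^G / (I_0 \cap R^G) \bigr).
\]
Its interpretation as a moduli space of connections, which goes back
to~\cite{Boa}, involves nonresonance and stability assumptions. We will need
neither.

\subsubsection{}

An \emph{invariant $\ast$-product} on $X$ is an associative unital
$\CC\ps{\hbar}$-bilinear product on $\Rh \coloneqq R\ps{\hbar}$, preserved by
the coefficientwise $G$-action, such that
\[
f \ast f' = ff' + O(\hbar), \qquad
[f,f']_\ast = \hbar\{f,f'\} + O(\hbar^2), \qquad f,f' \in R.
\]
It has a unique quantum comoment map $J \colon \mf g \to \Rh$
(cf.~Lem.-Def.~\ref{lem:comoment}). If $I \subseteq \Rh$ is the left ideal
generated by $J(\mf g)$, the level-zero \emph{quantum Hamiltonian reduction} is
the algebra
\begin{equation}
\label{eq:quantum_reduction}
\Rh^G / (I \cap \Rh^G).
\end{equation}

The `quantum orbits' of~\cite{CRY} carry the $\ast$-products of~\cite{CFRW},
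after~\cite{AL}. By definition these are given by left-invariant
bidifferential operators on the groups $G_{s_a}$, so their completed tensor
product is an invariant $\ast$-product on $X$. Nothing else about them matters
here.

\subsection{Main results}

We prove the following, which contains~\cite[Thm.~1.3.4]{CRY}:

\begin{theo}[cf.~\S~\ref{sec:flatness}]
\label{thm:main}
Assume that $\chi \coloneqq 2 - \sum_{\bm a}\nu_a < 0$. Then:
\begin{enumerate}
\item the moment map~\eqref{eq:moment_map} is flat and has a section, so it is
\emph{faithfully flat};
\item and for every invariant $\ast$-product on $X$, the
algebra~\eqref{eq:quantum_reduction} is a \emph{flat} deformation quantization
of $\mc M^*_{\mathrm{dR}}$.
\end{enumerate}
\end{theo}

\subsubsection{}

The only earlier proof that we know of is in~\cite[\S\S~7--8]{CRY}. It treats
three cases, according to whether one, two, or three poles are used to make
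$\chi$ negative. It relies on extended orbits and the cotangent splitting of
Birkhoff orbits~\cite{Boa,HY,Yam}, on Darboux atlases for the orbits, and on
symplectic unfoldings of irregular singularities (cf.~\cite{Hir}).

None of this is used below, nor is any lemma of~\cite{CRY}. Instead, we note
that the stabilizer $\mf h \subseteq \mf g$ of any point $x \in X$ lies in a
Cartan subalgebra, and that, away from weight zero, the $\mf h$-module $T_xX$
contains $\sum_{\bm a}\nu_a$ copies of $\mf g$. Hamiltonian reduction removes
at most two copies, leaving at least $-\chi$; and one copy suffices to bound
the tangent cone of the fibre of $\mu$ through $x$. Surjectivity comes from the
explicit formula~\eqref{eq:section}.

\begin{rema}
Several ideas are borrowed. Studying the fibres of a moment map through the
quadratic moment map of a stabilizer is classical~\cite{AMM}, and is usually
phrased via a symplectic slice theorem, cf.~\cite{HS,HSS}. For a torus
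representation, the zero fibre is known to be a complete intersection,
cf.~\cite[\S~2]{Bul}. Prop.~\ref{prop:criterion} is an elementary substitute
for the combination of the two. The section develops the surjectivity arguments
of~\cite[\S\S~8.2 + 8.4]{CRY}, which reach $\mf t$ via brackets of opposite
root vectors, and share the triangular decomposition of $\mf g$ among three
poles.

The step from (1) to (2) is standard, and is stated without proof
in~\cite[\S~6.2]{CRY}: cf.~\cite{Xu,MN} for quantum comoment maps,
and~\cite{Eti} and~\cite[\S~9.2]{Jor} for reduction along a flat moment map. We
include full proofs, claiming no novelty for them.
\end{rema}

\subsection{Layout}

In \S~\ref{sec:orbits} we prove two lemmas about a single orbit. In
\S~\ref{sec:quantum} we derive the quantum statement from the flatness of
$\mu$. In \S~\ref{sec:interlude} we give a criterion for flatness in terms of
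weights, and in \S~\ref{sec:flatness} we prove Thm.~\ref{thm:main}.
App.~\ref{sec:proofs} proves the two facts which were invoked in
\S~\ref{sec:background} in order to state the theorem.

\subsection{Conventions, terminology, etc.}
\label{sec:conventions}

Everything is over $\CC$, and points are closed. The $\lambda$-weight space of
a module $V$ is written $V^\lambda$. Thus
$\mf g = \mf t \oplus \bigoplus_{\Phi}\mf g^\alpha$, where $\Phi$ is the root
system; a choice of positive roots yields
$\mf g = \mf u^+ \oplus \mf t \oplus \mf u^-$. The infinitesimal action on $R$
is $\xi.f = \{\mu_\xi,f\}$. Besides basic Lie theory, including the complete
reducibility of rational $G$-modules, we use these textbook facts:
\begin{itemize}
\item[(F1)] if $F$ is a closed subscheme of a nonsingular variety $S$, its
tangent cone at $x \in F$, cut out in $T_xS$ by the initial forms of the
functions in the ideal of $F$, has dimension
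$\dim_x F$~\cite[Thm.~13.9]{Mat};
\item[(F2)] a morphism $S \to S'$ of connected nonsingular varieties is flat if
all its fibres have dimension at most $\dim S - \dim S'$ (`miracle
flatness'~\cite[Thmm.~15.1 + 23.1]{Mat});
\item[(F3)] the orbits of a unipotent group in an affine variety are
closed~\cite[Prop.~4.10]{Bor}; and a free action of a reductive group on an
affine variety has an affine geometric quotient~\cite[Chp.~1, \S~2]{MFK};
\item[(F4)] a $\CC\ps{\hbar}$-module is topologically free, i.e., of the form
$V\ps{\hbar}$, if and only if it is separated, complete, and
torsion-free~\cite[Prop.~XVI.2.4]{Kas}.
\end{itemize}
A \emph{flat deformation quantization} of an affine Poisson scheme is a
topologically free $\CC\ps{\hbar}$-algebra whose reduction modulo $\hbar$ is
the coordinate ring, with Poisson bracket induced by
$\hbar^{-1}[\cdot,\cdot]$.

\section{Normal forms/orbits}
\label{sec:orbits}

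\subsection{Stabilizers and weights}

Fix a normal form~\eqref{eq:normal_form}, with orbit $\mc O'$.

\subsubsection{}

For $\alpha \in \Phi$ let $d_\alpha \in \{0,\dots,s\}$ be the pole order of
$\alpha(A')$. The centralizer of $A'_{s-1},\dots,A'_{s-i}$ is the Levi subgroup
whose roots satisfy $d_\alpha \leq s-i$. Therefore
\begin{equation}
\label{eq:nu}
\nu = \min_{\alpha \in \Phi} d_\alpha.
\end{equation}
Moreover, one has $[Z,A'] = -\alpha(A')Z$ for
$Z \in \mf g^\alpha\ps{\varpi}$. So the infinitesimal stabilizer
$\mf l \subseteq \mf g_s$ of $\mc A'$ is
\begin{equation}
\label{eq:stabilizer}
\mf l = \mf t\ps{\varpi} \oplus
\bigoplus_{\Phi} \varpi^{d_\alpha}\mf g^\alpha\ps{\varpi} \pmod{\varpi^s}.
\end{equation}

\begin{lemm}[cf.~{\cite[\S~3.2]{CRY}}]
\label{lem:affine}
The variety $\mc O'$ is affine.
\end{lemm}

\begin{proof}[Proof postponed to \S~\ref{proof:affine}]
\end{proof}

\begin{lemm}
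\label{lem:weights}
Assume that $\nu \geq 1$, and let $\mf h \subseteq \mf g$ be a Lie subalgebra
fixing a point $x \in \mc O'$. Then:
\begin{enumerate}
\item $\mf h$ is contained in a Cartan subalgebra of $\mf g$;
\item and $\dim (T_x\mc O')^\lambda \geq \nu \dim \mf g^\lambda$ for all
$\lambda \in \mf h^\vee \setminus \{0\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $x = \bm g.\mc A'$ with $\bm g \in G_s$. Then
$\mf h \subseteq \Ad_{\bm g}(\mf l)$, and
$T_x\mc O' \simeq \mf g_s / \Ad_{\bm g}(\mf l)$ as $\mf h$-modules.
By~\eqref{eq:nu}--\eqref{eq:stabilizer}, the truncation $\mf g_s \to \mf g_\nu$
maps $\Ad_{\bm g}(\mf l)$ onto the \emph{abelian} subalgebra
\[
\mf c \coloneqq
\Ad_{\bm g}\bigl( \mf t\ps{\varpi}/\varpi^\nu\mf t\ps{\varpi} \bigr)
\subseteq \mf g_\nu.
\]
The elements of $\mf h$ are constant in $\varpi$, so $\mf h \subseteq \mf c$.
Setting $\varpi = 0$ gives $\mf h \subseteq \Ad_{\bm g(0)}(\mf t)$, which
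is~(1). In particular $\mf h$ acts diagonalizably on $\mf g_s$, and hence on
$T_x\mc O'$.

Now the $\mf h$-module $T_x\mc O'$ surjects onto $\mf g_\nu/\mf c$. Here
$\mf g_\nu \simeq \mf g^{\oplus\nu}$, while $\mf c$ has weight zero, being
abelian and containing $\mf h$. This yields~(2).
\end{proof}

\subsection{Triangular perturbations}

The integer $\nu$ also measures the size of certain affine subspaces of
$\mc O'$.

\begin{lemm}
\label{lem:triangular}
Let $p,q \geq 0$ be integers with $p+q \leq \nu$, and choose
\[
B^+ \in \varpi^{-p}\,\mf u^+\ps{\varpi}, \qquad
B^- \in \varpi^{-q}\,\mf u^-\ps{\varpi}.
\]
Then the principal part of $(A'+B^++B^-)\,d\varpi$ lies in $\mc O'$.
\end{lemm}

\begin{proof}
This is trivial for $\nu = 0$, so assume that $\nu \geq 1$. If $B^+ \neq 0$,
let $B_\alpha$ be a nonzero root component of $B^+$, with $\alpha$ of minimal
height. Since $d_\alpha - p \geq q$, one has
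\[
Z \coloneqq B_\alpha/\alpha(A') \in \varpi^q\mf g^\alpha\ps{\varpi}.
\]
Conjugation by $e^Z \in G(\CC\ps{\varpi})$ has the following effect: (i) it
turns $A'$ into $A'-B_\alpha$; (ii) it adds to $B^+$ terms of
$\varpi^{-p}\mf u^+\ps{\varpi}$, of height greater than that of $\alpha$; and
(iii) it fixes the principal part of $B^-$, as $Z$ is divisible by $\varpi^q$.
Thus finitely many such steps remove $B^+$, without changing $B^-$. The same
argument, for negative roots, then removes $B^-$.
\end{proof}

\section{Quantum Hamiltonian reduction}
\label{sec:quantum}

\subsection{Quantum comoments}

Fix an invariant $\ast$-product on $X$. (Readers who know that quantization
commutes with flat reduction can move on to \S~\ref{sec:interlude}.)

\begin{lemdef}
\label{lem:comoment}
There is a unique $G$-equivariant linear map $J \colon \mf g \to \Rh$, the
\emph{quantum comoment map}, such that
\begin{equation}
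\label{eq:comoment}
[J_\xi,f]_\ast = \hbar\,\xi.f, \qquad \xi \in \mf g, \quad f \in \Rh.
\end{equation}
Moreover, $J_\xi = \mu_\xi + O(\hbar)$.
\end{lemdef}

\begin{proof}[Proof postponed to \S~\ref{proof:comoment}]
\end{proof}

\subsubsection{}

Given~\eqref{eq:comoment}, equivariance is equivalent to
\begin{equation}
\label{eq:lie_morphism}
[J_\xi,J_\eta]_\ast = \hbar J_{[\xi,\eta]}, \qquad \xi,\eta \in \mf g.
\end{equation}
Hence, by uniqueness, for the product of quantum orbits $J$ is the comoment map
used in~\cite{CRY}, and~\eqref{eq:quantum_reduction} is the algebra considered
there. Note also that $J(\mf g)$ commutes with $\Rh^G$, so that $I \cap \Rh^G$
is indeed a two-sided ideal of $\Rh^G$.

\subsection{From semiclassical to quantum flatness}

Keep the same notation.

\begin{prop}
\label{prop:quantum}
If $\mu$ is flat, then~\eqref{eq:quantum_reduction} is a flat deformation
quantization of $\mc M^*_{\mathrm{dR}}$.
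\end{prop}

\begin{proof}
Choose a basis $(\xi_i)_i$ of $\mf g$, and write $\mu_i$ and $J_i$ for
$\mu_{\xi_i}$ and $J_{\xi_i}$. We claim that
\begin{equation}
\label{eq:saturated}
I \cap \hbar\Rh = \hbar I.
\end{equation}
Suppose that $u = \sum_i u_i \ast J_i$ vanishes modulo $\hbar$, so that the
constant terms of the $u_i$ give a relation among the $\mu_i$. As $R$ is flat
over $\Sym(\mf g)$, the Koszul complex of the $\mu_i$ is exact in degree one.
Hence $u_i = \sum_j r_{ij} \ast J_j + \hbar u'_i$, for some
$r_{ij} = -r_{ji} \in R$ and $u'_i \in \Rh$. Then
\[
u = \sum_{i<j} r_{ij} \ast [J_j,J_i]_\ast + \hbar \sum_i u'_i \ast J_i,
\]
which lies in $\hbar I$ by~\eqref{eq:lie_morphism}. This proves the claim.

By iteration $I \cap \hbar^k\Rh = \hbar^k I$ for all $k$. So an element of the
$\hbar$-adic closure of $I$ has the form
$\sum_k \hbar^k \sum_i u_{ki} \ast J_i
= \sum_i \bigl( \sum_k \hbar^k u_{ki} \bigr) \ast J_i$, i.e., $I$ is closed.
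Thus~\eqref{eq:quantum_reduction} is the quotient of $\Rh^G = R^G\ps{\hbar}$ by
a closed ideal, and it is separated and complete. It is torsion-free
by~\eqref{eq:saturated}, whence topologically free by~(F4).

Finally, the projection $\Rh^G \to R^G$ takes $\ast$ to the product, and
$\hbar^{-1}[\cdot,\cdot]_\ast$ to the Poisson bracket. It maps $I \cap \Rh^G$
into $I_0 \cap R^G$, and it remains to see that every $f \in I_0 \cap R^G$ is
attained. By complete reducibility $f = \sum_i r_i\mu_i$, for an invariant
tensor $\sum_i r_i \otimes \xi_i \in R \otimes \mf g$. Then
$\sum_i r_i \ast J_i$ is an invariant element of $I$ lifting $f$.
\end{proof}

\section{Interlude: moment maps with toral stabilizers}
\label{sec:interlude}

\subsection{A criterion for flatness}

In this section $(S,\omega)$ is any connected nonsingular symplectic
$G$-variety, with an equivariant moment map
$\mu \colon S \to \mf g^\vee \simeq \mf g$.

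\begin{prop}
\label{prop:criterion}
Assume that the infinitesimal stabilizer $\mf h \subseteq \mf g$ of every point
$x \in S$ satisfies the following conditions:
\begin{enumerate}
\item $\mf h$ is contained in a Cartan subalgebra of $\mf g$;
\item and $\dim (T_xS)^\lambda > 2\dim\mf g^\lambda$ for every nonzero weight
$\lambda$ of $\mf h$ on $\mf g$.
\end{enumerate}
Then $\mu$ is \emph{flat}.
\end{prop}

\begin{proof}
Fix $x$. Put $V \coloneqq T_xS$, $K \coloneqq \ker(d_x\mu)$, and
$k \coloneqq \dim\mf h$, and let $C \subseteq K$ be the tangent cone at $x$ of
the fibre of $\mu$. By (F1)--(F2), it is enough to show that
$\dim C \leq \dim S - \dim\mf g$.

Up to a conventional sign, one has $d\mu_\xi = \omega(\xi^\sharp,\cdot)$, where
$\xi^\sharp$ is the vector field of $\xi \in \mf g$. So $d_x\mu_\xi = 0$
exactly when $\xi \in \mf h$, and
\begin{equation}
\label{eq:kernel}
\dim K = \dim S - \dim\mf g + k.
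\end{equation}
For $\xi \in \mf h$, differentiating the same identity at the zero $x$ of
$\xi^\sharp$ shows that the Hessian of $\mu_\xi$ is
$(w,w') \mapsto \omega(\xi.w,w')$. Since $\mu_\xi - \mu_\xi(x)$ is an equation
of the fibre,
\begin{equation}
\label{eq:quadrics}
\omega(\xi.w,w) = 0, \qquad \xi \in \mf h, \quad w \in C.
\end{equation}

By~(1), $\mf h$ is the Lie algebra of a torus fixing $x$. So $V$ is the sum of
its weight spaces, $\omega$ pairs $V^\lambda$ perfectly with $V^{-\lambda}$,
and all other pairs of weight spaces are orthogonal. The nonzero weights of
$\mf h$ on $\mf g$ are restrictions of roots, and they span $\mf h^\vee$ since
$\mf g$ is semisimple: choose a basis $\lambda_1,\dots,\lambda_k$ among them.
As $d_x\mu \colon V \to \mf g$ is $\mf h$-equivariant, the two subspaces
$K^{\pm\lambda_i} \subseteq V^{\pm\lambda_i}$ have codimension at most
$\dim\mf g^{\lambda_i} = \dim\mf g^{-\lambda_i}$. By~(2), each has dimension
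greater than $\frac12\dim V^{\lambda_i}$, so they are \emph{not} orthogonal.
Choose
\[
v_i^\pm \in K^{\pm\lambda_i}, \qquad \omega(v_i^+,v_i^-) = 1,
\qquad i \in \{1,\dots,k\}.
\]

The $2k$ weights $\pm\lambda_i$ are distinct. Hence the vectors $v_i^++v_i^-$
span a subspace $P \subseteq K$ of dimension $k$, on which
\[
\omega(\xi.w,w) = 2\sum_{i=1}^k c_i^2\,\lambda_i(\xi), \qquad
w = \sum_{i=1}^k c_i(v_i^++v_i^-).
\]
The $\lambda_i$ being independent,~\eqref{eq:quadrics} forces
$C \cap P = \{0\}$. A closed cone in $K$ which meets $P$ only at the origin has
dimension at most $\dim K - k$, and we conclude by~\eqref{eq:kernel}.
\end{proof}

\section{Faithful flatness}
\label{sec:flatness}

\subsection{}

Return to the moment map~\eqref{eq:moment_map}, and assume that
$\sum_{\bm a}\nu_a \geq 3$. Part~(1) of Thm.~\ref{thm:main} consists of
Propp.~\ref{prop:flat} +~\ref{prop:section} below; part~(2) then follows from
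Prop.~\ref{prop:quantum}.

\subsection{Three copies of the adjoint representation}

We first add up the local multiplicities.

\begin{prop}
\label{prop:flat}
The map $\mu$ is \emph{flat}.
\end{prop}

\begin{proof}
The infinitesimal stabilizer $\mf h$ of a point $x = (x_a)_{\bm a} \in X$ fixes
each $x_a$. Apply Lem.~\ref{lem:weights} at all the poles with $\nu_a \geq 1$:
then $\mf h$ lies in a Cartan subalgebra, and
\[
\dim (T_xX)^\lambda \geq \sum_{\bm a}\nu_a \dim\mf g^\lambda
\geq 3\dim\mf g^\lambda, \qquad \lambda \in \mf h^\vee \setminus \{0\}.
\]
So Prop.~\ref{prop:criterion} applies.
\end{proof}

\subsection{An affine-linear section}

It remains to prove surjectivity.

\begin{prop}
\label{prop:section}
There is an affine-linear map
$\sigma \colon \mf g \to \prod_{\bm a}\mf g_{s_a}^\vee$, with image in $X$,
such that $\mu \circ \sigma$ is an affine-linear \emph{automorphism} of
$\mf g$.
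\end{prop}

\begin{proof}
Neither $X$ nor $\mu$ depends on the positions of the poles. We regard these as
distinct points of the $z$-plane, with uniformizers $\varpi_a = z-a$, so that
$\bm{\mc A}' \coloneqq \sum_{\bm a}\mc A'_a$ is a $\mf g$-valued rational
1-form. Call such a 1-form \emph{admissible} if its finite poles lie in
$\bm a$, and its principal parts there form a point of $X$. The value of $\mu$
at that point is the sum of the finite residues. Conjugation by $G(\CC[z])$
preserves admissibility.

Choose $a_1,a_2,a_3 \in \bm a$, \emph{not necessarily distinct}, such that each
$a \in \bm a$ occurs at most $\nu_a$ times among them. Let $(e_i,h_i,f_i)$ be
Chevalley generators of $\mf g$, and put $F \coloneqq \sum_i f_i$. Decompose
$Y \in \mf g$ as
\[
Y = Y^+ + Y^0 + Y^-, \qquad Y^\pm \in \mf u^\pm, \quad Y^0 = \sum_i y_ih_i,
\]
and set $E \coloneqq \sum_i y_ie_i$, so that $[E,F] = Y^0$. Consider the 1-form
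\begin{equation}
\label{eq:section}
e^{(a_1-z)\ad_F} \biggl( \bm{\mc A}' + \frac{Y^+\,dz}{z-a_1}
+ \frac{E\,dz}{(z-a_1)(z-a_2)} + \frac{Y^-\,dz}{z-a_3} \biggr).
\end{equation}
The form in brackets is admissible: at each $a \in \bm a$ apply
Lem.~\ref{lem:triangular}, with $p$ and $q$ the multiplicities of $a$ in the
divisors $[a_1]+[a_2]$ and $[a_3]$. Therefore~\eqref{eq:section} is admissible.
Its principal parts define a point $\sigma(Y) \in X$, which is affine-linear in
$Y$.

Now compute the sum of the finite residues, term by term:
\begin{enumerate}
\item the first term gives $\mu(\sigma(0))$;
\item the second gives $Y^+$;
\item the third gives $Y^0$ plus an element $\ell(Y^0) \in \mf u^-$, linear in
$Y^0$, because
\[
e^{(a_1-z)\ad_F}(E) \in E + (z-a_1)Y^0 + \mf u^-[z],
\]
and the residues of $dz/\bigl((z-a_1)(z-a_2)\bigr)$ add up to zero, also when
$a_1 = a_2$;
\item and the fourth gives $e^{(a_1-a_3)\ad_F}(Y^-)$.
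\end{enumerate}
Thus, on $\mf g = \mf u^+ \oplus \mf t \oplus \mf u^-$, the linear part of
$\mu \circ \sigma$ is
\[
(Y^+,Y^0,Y^-) \longmapsto
\bigl( Y^+,\ Y^0,\ \ell(Y^0) + e^{(a_1-a_3)\ad_F}(Y^-) \bigr),
\]
which is invertible.
\end{proof}

\begin{rema}
The assumption $\chi < 0$ cannot be weakened to $\chi \leq 0$. For two simple
poles with opposite regular residues one has $\chi = 0$ and
$\mu^{-1}(0) \simeq G/T$, whose dimension exceeds $\dim X - \dim G$ by the rank
of $G$.
\end{rema}

\appendix

\section{Deferred proofs}
\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:affine}}
\label{proof:affine}

Write $G_s = G \ltimes \Bir_s$, where $\Bir_s$ is the unipotent kernel of
$G_s \to G$. Let $L \subseteq G_s$ be the stabilizer of $\mc A'$, and put
$N \coloneqq L \cap \Bir_s$. By~(F3), the orbit $\Bir_s.\mc A' \simeq \Bir_s/N$
is closed in $\mf g_s^\vee$, so $G_s/N \simeq G \times (\Bir_s/N)$ is affine.
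The group $L/N$ embeds in $G$, and by~\eqref{eq:stabilizer} its Lie algebra is
the Levi subalgebra $\mf t \oplus \bigoplus_{d_\alpha=0}\mf g^\alpha$; hence it
is reductive. It acts freely on $G_s/N$, on the right, with quotient
$G_s/L \simeq \mc O'$. The latter is then affine, again by~(F3). \qed

\subsection{Proof of Lem.-Def.~\ref{lem:comoment}}
\label{proof:comoment}

Since $X$ is connected and symplectic, the map $f \mapsto \{f,\cdot\}$
identifies the $\mf g$-module $R/\CC$ with that of Hamiltonian derivations of
$R$.

Suppose that $J$ is equivariant, and that for some $k \geq 1$ the derivations
\[
D_\xi \colon f \longmapsto \xi.f - \hbar^{-1}[J_\xi,f]_\ast,
\qquad \xi \in \mf g,
\]
of $(\Rh,\ast)$ are divisible by $\hbar^k$. This holds for $J_\xi = \mu_\xi$
and $k = 1$. The reduction $\delta_\xi$ of $\hbar^{-k}D_\xi$ modulo $\hbar$ is
a derivation of the Poisson bracket of $R$, and it depends equivariantly on
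$\xi$. Therefore
\[
\delta_{[\xi,\eta]}(f)
= \{\mu_\xi,\delta_\eta(f)\} - \delta_\eta\{\mu_\xi,f\}
= -\{\delta_\eta(\mu_\xi),f\}, \qquad f \in R.
\]
As $\mf g = [\mf g,\mf g]$, every $\delta_\xi$ is Hamiltonian. So $\delta$ is
an equivariant map $\mf g \to R/\CC$, which by complete reducibility lifts to
an equivariant map $j \colon \mf g \to R$. Replacing $J$ with $J + \hbar^kj$
makes all the $D_\xi$ divisible by $\hbar^{k+1}$. In the limit we obtain a
solution of~\eqref{eq:comoment}, with $J_\xi = \mu_\xi + O(\hbar)$.

If two equivariant solutions were distinct, their difference would take central
values. Its lowest nonzero coefficient would then be a nonzero equivariant
linear map $\mf g \to \CC$, contradicting $\mf g = [\mf g,\mf g]$. \qed

\end{document}
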